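\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amstext}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LIM}{\operatorname{LIM}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Backward orbits in the unit ball of a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic self-map of the unit ball of a complex Banach space, with a boundary repelling fixed point $\zeta$ of dilation $\lambda$. Assume that the norm satisfies a doubling condition near $\zeta$, as it does in Hilbert spaces, in $L^p$ for $1\le p<\infty$, and whenever the ball is Gromov hyperbolic. We prove that $\zeta$ is the limit of a backward orbit with step $\log\lambda$, and that every backward orbit with bounded step converging to $\zeta$ is at finite distance from it. If the space is reflexive we obtain a canonical pre-model, whose base is a Hilbert ball in the Hilbert case. This extends a theorem of Arosio and Guerini \cite{AG} to infinite dimension. Reflexivity cannot be dropped, and doubling cannot be replaced by smoothness and strict convexity, even in $\C^2$.
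\end{abstract}

\maketitle

\section{Introduction}
At a boundary repelling fixed point, the backward dynamics of a holomorphic self-map of the Euclidean ball $\B^q\subset\C^q$ is described by a hyperbolic automorphism of a ball. We study to what extent this remains true when $\C^q$ is replaced by a complex Banach space $E$.

Let us fix the terminology. We denote by $B$ the open unit ball of $E$, and we put $\delta(z):=1-\|z\|$. The Kobayashi distance $k$ of $B$ is normalized by $k(0,z)=\log\frac{1+\|z\|}{1-\|z\|}$. Accordingly, in the half-plane $\HH:=\{\Re s>0\}$ we have $k_\HH(s,t)=|\log (s/t)|$ for $s,t>0$. Convergence in $E$ is always in norm.

Let $f\colon B\to B$ be holomorphic. A point $\zeta\in\partial B$ is a {\sl boundary repelling fixed point} if $f(r\zeta)\to\zeta$ as $r\to1^-$, and if the {\sl dilation}
$$\lambda:=\liminf_{z\to\zeta}\frac{\delta(f(z))}{\delta(z)}$$
satisfies $1<\lambda<\infty$. For $\B^q$ this is the usual notion. A {\sl backward orbit} is a sequence $(x_n)_{n\ge0}$ in $B$ with $f(x_{n+1})=x_n$. Its {\sl step} is the limit of the non-decreasing sequence $k(x_n,x_{n+1})$. The {\sl stable subset} $\mathcal S(\zeta)$ consists of the points $x_0$ of all backward orbits with bounded step which converge to $\zeta$.

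A {\sl pre-model} $(\Lambda,h,\varphi)$ consists of a connected complex Banach manifold $\Lambda$, a holomorphic map $h\colon\Lambda\to B$ and an automorphism $\varphi$ of $\Lambda$, such that $f\circ h=h\circ\varphi$. It is {\sl associated} with $\zeta$ if $h(\varphi^{-n}(x))\to\zeta$ for some $x\in\Lambda$. A {\sl morphism} from $(\Lambda,h,\varphi)$ to $(Z,\ell,\tau)$ is a holomorphic map $\eta\colon\Lambda\to Z$ with $\ell\circ\eta=h$ and $\tau\circ\eta=\eta\circ\varphi$.

Poggi-Corradini \cite{PC} constructed backward orbits and pre-models at repelling points in the disc $\D$. Isolated repelling points were treated by Ostapyuk \cite{Os} in $\B^q$, and by Abate and Raissy \cite{AbRa} in strongly convex domains. Using the canonical pre-models of \cite{Ar}, Arosio and Guerini \cite{AG} proved that every repelling point in $\B^q$ is associated with a universal pre-model. Its base is a ball, its automorphism is hyperbolic with dilation $\lambda$, and its image is $\mathcal S(\zeta)$. Altavilla, Arosio and Guerini \cite{AAG} obtained such pre-models in strongly convex domains of $\C^q$ with $C^4$ boundary. Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK} then proved that backward orbits converging to a repelling point exist for all non-expanding maps of proper geodesic Gromov hyperbolic spaces.

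In all these works the orbit is obtained by compactness, and for non-expanding maps compactness is really needed. Indeed, let $\Gamma$ be the complete graph on $\mathbb N$ with edges of length one. The space $\R\times\Gamma$ is complete, geodesic and Gromov hyperbolic. The isometric embedding $(t,j)\mapsto(t-1,j+1)$ has a repelling fixed point at $t=+\infty$, but it has no backward orbit. This leads to the following questions.
\begin{enumerate}
\item Does the theorem of \cite{AG} hold in the ball of an infinite-dimensional Hilbert space?
\item Does it hold in every Banach space whose ball is Gromov hyperbolic?
\item Does it hold for every smooth strictly convex norm, at least in finite dimension?
\end{enumerate}
The answer to the first question is yes. The answer to the second is yes for the orbits, and also for the pre-model if $E$ is reflexive. The answer to the third is no.

Our hypothesis is local. For $x,v\in E$ put
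$$M_x(v):=\max_{|a|\le1}\|x+av\|-\|x\|,$$
where $a$ is complex. We call $\zeta\in\partial B$ a {\sl doubling point} if there are a neighborhood $U$ of $\zeta$ and a constant $C_0\ge2$ such that
\begin{equation}\label{doubling}
M_x(2v)\le C_0M_x(v),\qquad\forall x\in U,\ v\in E.
\end{equation}
By homogeneity it is enough to check this for unit vectors $x$ near $\zeta$. No smoothness of the norm is required.

\begin{theorem}\label{main}
Let $E$ be reflexive and let $f\colon B\to B$ be holomorphic. Let $\zeta$ be a doubling point which is a boundary repelling fixed point with dilation $\lambda$. Then there is a pre-model $(Z,\ell,\tau)$ associated with $\zeta$, with $Z$ complete Kobayashi hyperbolic, such that
\begin{enumerate}
\item there is a holomorphic isometric embedding $\iota\colon\HH\to Z$ with $\tau(\iota(s))=\iota(\lambda s)$,
\item $\ell(Z)=\mathcal S(\zeta)$,
\item every pre-model associated with $\zeta$ admits a unique morphism to $(Z,\ell,\tau)$,
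\item $\ell(z_j)\to\zeta$ whenever $t_j\to0^+$ and $k_Z(z_j,\iota(t_j))$ is bounded.
\end{enumerate}
If $E$ is a Hilbert space, then $Z$ is biholomorphic to the ball of a Hilbert space $K$ with $1\le\dim K\le\dim E$. Moreover one can write $Z=\{(s,w)\in\C\times K':\Re s>\|w\|^2\}$, with $K=\C\oplus K'$, so that
$$\iota(s)=(s,0),\qquad\tau(s,w)=(\lambda s,\sqrt\lambda\,Vw),\qquad V\text{ unitary}.$$
\end{theorem}

In the Hilbert case $\tau$ is thus a hyperbolic automorphism with dilation $\lambda$ at its repelling point $(0,0)$, and (4) says that $\ell$ has $K$-limit $\zeta$ there. For $B=\B^q$ we recover \cite[Theorem 1]{AG}.

Theorem \ref{main} rests on the next two results, which do not need reflexivity. We parametrize the linear disc through $\zeta$ by the isometric embedding
$$\gamma\colon\HH\to B,\qquad\gamma(s):=\frac{2-s}{2+s}\,\zeta.$$

\begin{theorem}\label{main1}
Let $E$ be any complex Banach space and let $f\colon B\to B$ be holomorphic. Let $\zeta$ be a doubling point which is a boundary repelling fixed point with dilation $\lambda$. Then there is a holomorphic map $\sigma\colon\HH\to B$ such that $f(\sigma(s))=\sigma(\lambda s)$, $\sigma(t)\to\zeta$ as $t\to0^+$, and
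\begin{equation}\label{asymptotic}
\lim_{t\to0^+}k\big(\sigma(ts),\gamma(\delta(\sigma(t))s)\big)=0,\qquad\forall s\in\HH.
\end{equation}
In particular $(\sigma(\lambda^{-n}))$ is a backward orbit with step $\log\lambda$ converging to $\zeta$.
\end{theorem}

\begin{proposition}\label{main2}
Under the hypotheses of Theorem \ref{main1}, if $(x_n)$ and $(y_n)$ are backward orbits with bounded step converging to $\zeta$, then $\sup_nk(x_n,y_n)<\infty$.
\end{proposition}

The doubling condition holds in the cases of interest.

\begin{proposition}\label{examples}
Every point of $\partial B$ is a doubling point if $(B,k)$ is Gromov hyperbolic. The same is true if $E$ is a closed subspace of some $L^p(\mu)$ with $1\le p<\infty$, and in particular if $E$ is a Hilbert space.
\end{proposition}

Finally, neither hypothesis of Theorem \ref{main} can be removed.

\begin{theorem}\label{sharp}
For every $\lambda>1$ there are holomorphic maps $f\colon B\to B$ with a boundary repelling fixed point $\zeta$ of dilation $\lambda$ in each of the following situations.
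\begin{enumerate}
\item $E$ is isomorphic to $\ell^1$, the point $\zeta$ is doubling, and $\mathcal S(\zeta)$ is not the holomorphic image of a connected complex manifold.
\item $B\subset\C^2$ is strictly convex with $C^\infty$ boundary, two backward orbits with bounded step converging to $\zeta$ are at infinite distance, and no pre-model has property {\rm (3)} of Theorem \ref{main}.
\item $B=\D^2$ and $f$ has no backward orbit.
\end{enumerate}
\end{theorem}

We do not claim that doubling is necessary at each individual point. We also leave open whether strict convexity is enough for the mere existence of a backward orbit converging to $\zeta$.

As in \cite{PC,Os,AG}, the proof of Theorem \ref{main1} iterates points of the radius up to a stopping time. We iterate the whole disc $\gamma$, and we replace compactness by a Cauchy estimate. This estimate comes from a rigidity property of discs which approach the boundary at maximal speed. Rigidity is proved by affine rescaling, a method going back to Frankel \cite{Fr} and used by Zimmer \cite{Zi} to study Gromov hyperbolicity. Its closest precedents are the strong asymptoticity theorems for convex domains of finite type in \cite{AFGG,AF}. The base $Z$ is a class of backward orbits, as in \cite{Ar}. We give it a complex structure by viewing it as a fixed point set and adapting an argument of Mazet and Vigu\'e \cite{MV1,MV2}.

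\section{Proof of Theorem \ref{main1}}
We use three standard facts. First, $k$ is complete and induces the norm topology \cite{FV}. Second, since $B$ is convex, $k(x,y)$ is the infimum of $k_\HH(s,s')$ over the holomorphic maps $\psi\colon\HH\to B$ with $\psi(s)=x$, $\psi(s')=y$ \cite{DTV}. In particular the closed balls of $k$ are convex. Third, by the Cauchy estimates, a locally bounded map into an $\ell^\infty$-sum of Banach spaces is holomorphic if its components are.

For $y\in B$ define an equivalent norm on $E$ by
$$\|v\|_y:=\sup_{L\in E^*,\ \|L\|\le1}\frac{|Lv|}{1-\Re Ly}.$$
Thus $\|v\|_y\le1$ if and only if $y+\overline\D v\subset\overline B$, that is, if and only if $M_y(v)\le\delta(y)$. If $\|L\|\le1$, then $1-L$ maps $B$ into $\HH$, and $\delta$ is the minimum of the functions $1-\Re L$. In $\HH$ we have $|s-s'|\le(e^{k_\HH(s,s')}-1)\Re s'$. Hence
\begin{equation}\label{harnack}
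\begin{gathered}
1-\Re Lx\le e^{k(x,y)}(1-\Re Ly),\qquad\delta(x)\le e^{k(x,y)}\delta(y),\\
\|v\|_y\le e^{k(x,y)}\|v\|_x,\qquad\|x-y\|_y\le e^{k(x,y)}-1.
\end{gathered}
\end{equation}
Using an affine disc we also get
\begin{equation}\label{upper}
k(x,y)\le\log\frac{1+\|x-y\|_y}{1-\|x-y\|_y}\qquad\text{if }\|x-y\|_y<1.
\end{equation}
By \eqref{harnack}, for every holomorphic $\psi\colon\HH\to B$,
\begin{equation}\label{monotone}
t\mapsto\delta(\psi(t))/t\quad\text{is non-increasing on }(0,\infty).
\end{equation}
Notice that $\delta(\gamma(t))=2t/(2+t)$ for $0<t\le2$. Two points on the same radius whose values of $\delta$ differ by a factor at most $2$ are at distance at most $\log4$.

From now on $U$ is an open ball centered at $\zeta$, of radius $r_0<1/2$, on which \eqref{doubling} holds. With $\beta:=1/\log_2C_0$ we have
\begin{equation}\label{power}
M_x(Rv)\le C_0R^{1/\beta}M_x(v),\qquad\forall x\in U,\ R\ge1.
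\end{equation}

\begin{lemma}\label{contraction}
There is $C>0$ such that, for $x\in U\cap B$, $0<t\le1/2$ and $v\in E$,
$$\|v\|_{(1-t)x}\le C\big(\delta(x)/t\big)^\beta\|v\|_x,\qquad\|v\|\le C\delta(x)^\beta\|v\|_x.$$
\end{lemma}
\begin{proof}
Assume $\|v\|_x=1$ and put $R:=(t/(C_0\delta(x)))^\beta$. If $R\ge1$, then $M_x(Rv)\le t$ by \eqref{power}, so $(1-t)(x+\overline\D Rv)\subset\overline B$. If $R<1$ this inclusion is obvious. Hence $\|v\|_{(1-t)x}\le2/R$. For the second inequality take $t=1/2$, and notice that $\|v\|\le2\|v\|_y$ for all $y\in B$.
\end{proof}

Together with \eqref{harnack}, the second inequality shows that
\begin{equation}\label{converge}
t_j\to0^+,\quad\sup_jk(x_j,\gamma(t_j))<\infty\quad\Longrightarrow\quad x_j\to\zeta.
\end{equation}
The next lemma replaces Ostapyuk's result \cite{Os} that backward orbits stay in Koranyi regions.

\begin{lemma}\label{shadow}
Given $A>0$ and $0<\theta<1$ there is $R>0$ with the following property. If $(x_n)_{n\ge0}$ is a sequence in $U\cap B$ converging to $\zeta$, with $k(x_n,x_{n+1})\le A$ and $\delta(x_{n+1})\le\theta\delta(x_n)$ for all $n$, then $k(x_0,\gamma(\delta(x_0)))\le R$.
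\end{lemma}
\begin{proof}
Put $t:=\delta(x_0)$ and $p_n:=(1-t)x_n$. By Lemma \ref{contraction} and \eqref{harnack} we have $\|p_{n+1}-p_n\|_{p_n}\le Ce^A\theta^{n\beta}$. Moreover $k(p_n,p_{n+1})\le A$. Hence by \eqref{upper} the sum $\sum_nk(p_n,p_{n+1})$ is bounded in terms of $A$ and $\theta$. Since $p_n\to(1-t)\zeta$, this bounds $k(p_0,(1-t)\zeta)$. Finally $k(x_0,p_0)$ and $k((1-t)\zeta,\gamma(t))$ are at most $\log4$.
\end{proof}

We now prove a Liouville theorem for the domains which arise by rescaling.

\begin{lemma}\label{liouville}
Let $Y$ be a complex Banach space, let $\ee\in Y$, and let $u\colon Y\to\R$ be continuous and convex with $u(0)=0$. Put $N_p(v):=\max_{|a|\le1}u(p+av)-u(p)$, and assume that
\begin{itemize}
\item[(a)] $u(p+s\ee)=u(p)-\Re s$ for all $p\in Y$, $s\in\C$,
\item[(b)] $N_p(2v)\le C_0N_p(v)$ for all $p,v\in Y$,
\item[(c)] $u$ does not vanish identically on any complex line through $0$.
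\end{itemize}
Let $\lambda>1$, and let $\psi\colon\HH\to Y$ be holomorphic with $u\circ\psi\le0$, $u(\psi(1))=-1$ and $u(\psi(\lambda))\le-\lambda$. Then $\psi(s)=w+s\ee$ for some $w\in Y$ with $u(w)=0$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of pairs $(L,c)\in Y^*\times\R$ with $\Re L-c\le u$. By the Hahn--Banach theorem, $u$ is the pointwise maximum of these functions. In this proof $L$ always comes from a pair in $\mathcal A$. We have $L\ee=-1$ by (a), and the functionals $L$ separate points by (c).

For $(L,c)\in\mathcal A$ the function $H:=c-L\circ\psi$ satisfies $\Re H\ge-u\circ\psi\ge0$. It thus has a Herglotz representation
$$H(s)=\alpha s+i\alpha'+\int_\R\Big(\frac1{s-iy}-\frac{iy}{1+y^2}\Big)\,d\nu(y),$$
with $\alpha\ge0$, $\alpha'\in\R$ and $\nu\ge0$. For $t>0$ this gives
\begin{equation}\label{herglotz}
\Re\big(H(t)-tH'(t)\big)=\int_\R\frac{2t^3\,d\nu(y)}{(t^2+y^2)^2}\ge\frac{t^3}3|H'''(t)|.
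\end{equation}
Choose $(L_0,c_0)\in\mathcal A$ attaining the maximum at $\psi(1)$. The corresponding function $H_0$ has $\Re H_0(1)=1$ and $\Re H_0(\lambda)\ge\lambda$. But $\Re H_0(t)/t$ is strictly decreasing unless the measure of $H_0$ vanishes. Hence $H_0(s)-s$ is an imaginary constant.

Fix $t>0$, and put $p:=\psi(t)-t\psi'(t)$ and $v:=t^3\psi'''(t)/3$. By \eqref{herglotz} we have $|Lv|\le c-\Re Lp$ for all $(L,c)\in\mathcal A$. Hence $u(p+av)\le0$ for $|a|\le1$. On the other hand
$$u(p)\ge\Re L_0p-c_0=-\Re\big(H_0(t)-tH_0'(t)\big)=0.$$
Thus $N_p(v)=0$, and by (b) the function $u$ is bounded above on $p+\C v$. It follows that $Lv=0$ for all $L$, so $v=0$. Therefore $\psi$ is a polynomial. A polynomial with non-negative real part on $\HH$ has the form $\alpha s+\text{const}$ with $\alpha\ge0$. We conclude that $\psi(s)=w+sw'$, where $Lw'$ is real and non-positive for all $L$, and $L_0w'=-1$.

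Let $b:=\inf_L(-Lw')$ and $d:=w'-b\ee$. The numbers $Ld=Lw'+b$ are real and have supremum $0$. Since they are non-positive, $u(sd)\le u(0)=0$ for $\Re s\ge0$. Since their supremum is $0$, we get $u(Rd)=o(R)$ as $R\to+\infty$. Hence $N_{Rd}(Rd)=o(R)$, and by (b)
$$u(-Rd)\le u(Rd)+N_{Rd}(2Rd)=o(R).$$
This forces $Ld\ge0$ for all $L$, so $d=0$. From $L_0w'=-1$ we get $w'=\ee$. Finally $u(w)=u(\psi(1))+1=0$.
\end{proof}

\begin{lemma}\label{rigidity}
Let $\lambda>1$, and let $\psi_j\colon\HH\to B$ be holomorphic maps such that
\begin{itemize}
\item[(i)] $\psi_j((0,1])\subset U$, and $\psi_j(t)\to\zeta$ as $t\to0^+$,
\item[(ii)] $\delta_j:=\delta(\psi_j(1))\to0$,
\item[(iii)] $\delta(\psi_j(\lambda t))\ge\lambda_j\delta(\psi_j(t))$ for $0<t\le1$, where $\lambda_j\to\lambda$.
\end{itemize}
Then $k(\psi_j(s),\gamma(\delta_js))\to0$ for every $s\in\HH$.
\end{lemma}
\begin{proof}
We may assume $\lambda_j\ge\sqrt\lambda$. Lemma \ref{shadow}, applied to the sequences $(\psi_j(t\lambda^{-n}))_n$, gives $R$ such that
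\begin{equation}\label{near}
k\big(\psi_j(t),\gamma(\delta(\psi_j(t)))\big)\le R,\qquad\forall j,\ 0<t\le1.
\end{equation}
Put $y_j:=(1-\delta_j)\zeta$, and fix a free ultrafilter $\mathcal U$. Let $Y$ be the ultraproduct of the spaces $(E,\|\cdot\|_{y_j})$. Its elements are the classes $[v_j]$ of sequences with $\sup_j\|v_j\|_{y_j}<\infty$, with norm $\lim_{\mathcal U}\|v_j\|_{y_j}$. By Lemma \ref{contraction} such sequences tend to $0$ in $E$. Since $\|\delta_j\zeta\|_{y_j}=1$, we can define $\ee:=[-\delta_j\zeta]$.

From the definition of the norms we get
\begin{equation}\label{compare}
\|v\|_{y_j}\le1\ \Rightarrow\ M_\zeta(v)\le\delta_j,\qquad\|v\|_{y_j}>1\ \Rightarrow\ M_\zeta(2v)\ge\delta_j.
\end{equation}
Consider the convex functions $u_j(v):=(\|\zeta+v\|-1)/\delta_j$, which vanish at $0$. By \eqref{compare} and \eqref{power} they are bounded above on each ball of $\|\cdot\|_{y_j}$ about $0$, uniformly in $j$. They are therefore uniformly Lipschitz on such balls. Hence $u([v_j]):=\lim_{\mathcal U}u_j(v_j)$ is a well defined continuous convex function on $Y$.

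We check the hypotheses of Lemma \ref{liouville}. Property (a) follows from
$$\|\zeta+p_j-s\delta_j\zeta\|=|1-s\delta_j|\cdot\Big\|\zeta+\frac{p_j}{1-s\delta_j}\Big\|$$
and $|1-s\delta_j|=1-\delta_j\Re s+O(\delta_j^2)$. Property (b) follows from \eqref{doubling} at the points $\zeta+p_j$, which eventually lie in $U$. Here the maximum over $|a|\le1$ commutes with $\lim_{\mathcal U}$ by equicontinuity. Property (c) follows from the second implication in \eqref{compare}.

By \eqref{near} and \eqref{harnack}, the norms $\|\psi_j(s)-\zeta\|_{y_j}$ are bounded on compact subsets of $\HH$, uniformly in $j$. Hence $\psi(s):=[\psi_j(s)-\zeta]$ is holomorphic, and
$$u(\psi(s))=-\lim_{\mathcal U}\delta(\psi_j(s))/\delta_j.$$
By (iii) we can apply Lemma \ref{liouville}, which gives $\psi(s)=w+s\ee$ with $u(w)=0$.

We claim that $w=0$. Fix $0<t<1$ and put $x_j:=\gamma(\delta(\psi_j(t)))$. Since $u(\psi(t))=-t$, we have $\lim_{\mathcal U}\delta(x_j)/\delta_j=t$ and $[x_j-\zeta]=t\ee$. Thus $w=[\psi_j(t)-x_j]$, and $\|\psi_j(t)-x_j\|_{x_j}\le e^R$ by \eqref{near}. For $\mathcal U$-almost all $j$ the point $(1-\delta_j)x_j$ is within distance $\log4$ of $y_j$. Lemma \ref{contraction} then gives $\|w\|\le4Ce^Rt^\beta$. Letting $t\to0$ proves the claim.

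It follows that $[\psi_j(s)-\gamma(\delta_js)]=0$. Since $k(\gamma(\delta_js),y_j)$ is bounded, \eqref{harnack} and \eqref{upper} yield $\lim_{\mathcal U}k(\psi_j(s),\gamma(\delta_js))=0$. This holds for every free ultrafilter, so the sequence tends to $0$.
\end{proof}

We can now prove Theorem \ref{main1}. Fix $\lambda'\in(1,\lambda)$, and shrink $U$ so that
\begin{equation}\label{repel}
\delta(f(z))\ge\lambda'\delta(z),\qquad\forall z\in U\cap B.
\end{equation}

\medskip\noindent{\sl Step 1: the map $f$ along the radius.}
Choose $z_j\to\zeta$ with $\delta(f(z_j))/\delta(z_j)\to\lambda$. Write $z_j=\gamma_j(s_j)$, where $\gamma_j(s):=\frac{2-s}{2+s}\frac{z_j}{\|z_j\|}$ and $s_j>0$. Then $s_j/\delta(z_j)\to1$. By \eqref{monotone} we have $\delta(f(\gamma_j(t)))/t\le\delta(f(z_j))/s_j$ for $t\ge s_j$. In the limit, $\delta(f(\gamma(t)))\le\lambda t$ for all $t>0$. By the definition of $\lambda$ it follows that $\delta(f(\gamma(t)))/t\to\lambda$ as $t\to0^+$.

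Hence for any sequence $r_j\to0^+$ the maps $s\mapsto f(\gamma(r_js))$ eventually satisfy the hypotheses of Lemma \ref{rigidity}, with $\delta_j/r_j\to\lambda$. This proves the case $m=1$ of
\begin{equation}\label{julia}
\lim_{t\to0^+}k\big(f^m(\gamma(ts)),\gamma(\lambda^mts)\big)=0,\qquad\forall m\ge1,\ s\in\HH.
\end{equation}
The general case follows by induction, because $f$ does not expand $k$.

\medskip\noindent{\sl Step 2: stopping times.}
Put $\psi_n:=f^n\circ\gamma$ and $\varepsilon(t):=k(f(\gamma(t)),\gamma(\lambda t))$. By \eqref{julia} we have $\varepsilon(t)\to0$ as $t\to0^+$, and by \eqref{converge} also $\psi_n(t)\to\zeta$ for each $n$. Since $k(\psi_{n+1}(t),\psi_n(\lambda t))\le\varepsilon(t)$, we have
\begin{equation}\label{speed}
\delta(\psi_n(\lambda t))\ge e^{-\varepsilon(t)}\,\delta\big(f(\psi_n(t))\big).
\end{equation}
The error in this inequality does not depend on $n$. Put $\theta:=1/\sqrt{\lambda'}$, and choose $t_*>0$ with $e^{-\varepsilon(t)}\ge\theta$ for $t\le t_*$. By \eqref{repel} and \eqref{speed},
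\begin{equation}\label{decay}
\delta(\psi_n(t))\le\theta\,\delta(\psi_n(\lambda t))\qquad\text{if }t\le t_*\text{ and }\psi_n(t)\in U.
\end{equation}
Lemma \ref{shadow} thus gives $R$, independent of $n$, such that
\begin{equation}\label{near2}
k\big(\psi_n(t),\gamma(\delta(\psi_n(t)))\big)\le R\qquad\text{if }t\le t_*\text{ and }\psi_n((0,t])\subset U.
\end{equation}
By \eqref{converge} we can choose $0<d\le\delta(\gamma(t_*))$ so small that every point $z$ within Kobayashi distance $R$ of $\gamma((0,d])$ satisfies $\|z-\zeta\|\le r_0/2$. Let $t_n$ be the least $t>0$ with $\delta(\psi_n(t))=d$. We claim that $t_n$ exists and that
$$t_n\le t_*(\lambda')^{-n},\qquad\psi_n((0,t_n])\subset U.$$

Clearly $t_0$ exists and $t_0\le t_*$. Suppose that $t_n$ exists and $t_n\le t_*$. If $t\le t_n$ and $\psi_n((0,t])\subset U$, then $\|\psi_n(t)-\zeta\|\le r_0/2$ by \eqref{near2}. By continuity the curve $\psi_n(t)$ stays in $U$ for all $t\le t_n$. Now \eqref{repel} and \eqref{monotone} give
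$$\delta(\psi_{n+1}(t_n/\lambda'))\ge\lambda'\delta(\psi_n(t_n/\lambda'))\ge\delta(\psi_n(t_n))=d.$$
Hence $t_{n+1}$ exists and $t_{n+1}\le t_n/\lambda'$. The claim follows by induction.

\medskip\noindent{\sl Step 3: a uniform estimate.}
Put $\phi_n(s):=\psi_n(t_ns)$ and $d_n(t):=\delta(\phi_n(t))$. By \eqref{monotone} and \eqref{decay},
$$td\le d_n(t)\le\theta^md\qquad\text{for }0<t\le\lambda^{-m},\ m\ge0.$$
By \eqref{near2} and \eqref{converge} it follows that $\phi_n(t)\to\zeta$ as $t\to0^+$, uniformly in $n$. Then \eqref{speed} and the definition of $\lambda$ show that
$$\liminf_{t\to0^+}\ \inf_n\frac{d_n(\lambda t)}{d_n(t)}\ge\lambda.$$
Hence Lemma \ref{rigidity} applies to the maps $s\mapsto\phi_{n_j}(r_js)$, for any indices $n_j$ and any $r_j\to0^+$. We conclude that for every $s\in\HH$
\begin{equation}\label{uniform}
\omega(t,s):=\sup_nk\big(\phi_n(ts),\gamma(d_n(t)s)\big)\longrightarrow0\qquad\text{as }t\to0^+.
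\end{equation}

\medskip\noindent{\sl Step 4: convergence.}
Pass to a subsequence of indices $n$ along which the real numbers $d_n(\lambda^{-m})$ converge for every $m$. The limits are positive. Fix $s\in\HH$ and $m\ge1$. Along the subsequence, \eqref{uniform} gives
$$\limsup_{n,n'\to\infty}k\big(\phi_n(\lambda^{-m}s),\phi_{n'}(\lambda^{-m}s)\big)\le2\omega(\lambda^{-m},s).$$
Since $t_n\to0$ and $f^m$ commutes with $f^n$, by \eqref{julia} we have
\begin{equation}\label{equivariance}
k\big(f^m(\phi_n(\lambda^{-m}s)),\phi_n(s)\big)\le k\big(f^m(\gamma(t_n\lambda^{-m}s)),\gamma(t_ns)\big)\longrightarrow0.
\end{equation}
Therefore
$$\limsup_{n,n'\to\infty}k(\phi_n(s),\phi_{n'}(s))\le2\omega(\lambda^{-m},s).$$
Letting $m\to\infty$, we see that $(\phi_n(s))$ is a Cauchy sequence. Let $\sigma(s)\in B$ be its limit. The map $\sigma$ is holomorphic, being a pointwise limit of uniformly bounded holomorphic maps. Taking $m=1$ in \eqref{equivariance} gives $f(\sigma(s/\lambda))=\sigma(s)$. The uniform estimates of Step 3 give $\sigma(t)\to\zeta$ and \eqref{asymptotic}. Finally \eqref{asymptotic} implies
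\begin{equation}\label{isometry}
\lim_{t\to0^+}k(\sigma(ts),\sigma(ts'))=k_\HH(s,s'),
\end{equation}
so the step of $(\sigma(\lambda^{-n}))$ is $\log\lambda$. This proves Theorem \ref{main1}.

\section{Proof of Proposition \ref{main2}}
It is enough to compare $(x_n)$ with $(\sigma(\lambda^{-n}))$. By \eqref{repel}, Lemma \ref{shadow} applies to the tails of $(x_n)$, so $k(x_n,\gamma(\delta(x_n)))$ is bounded. The function $\delta\circ\sigma$ takes all small positive values on $(0,1]$. Hence by \eqref{asymptotic} there are $A>0$ and $s_n\in(0,1]$ with $k(x_n,\sigma(s_n))\le A$ for all $n$.

As in \cite[Lemma 2]{AG}, it remains to control the shift in time. Put $a_n:=\lambda^ns_n$. Applying $f^{n-m}$ we get
$$k\big(x_m,\sigma(\lambda^{-m}a_n)\big)\le A,\qquad0\le m\le n.$$
The case $m=0$ shows that $(a_n)$ is bounded away from $0$. If $a_n>1$, let $m$ be the least integer with $\lambda^{-m}a_n\le1$. Then $m\le n$ and $k(x_m,\sigma(1))\le A+\log\lambda$. Since $\delta(x_m)\to0$ as $m\to\infty$, this bounds $m$ independently of $n$. Thus $(a_n)$ is also bounded above, and
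$$k(x_n,\sigma(\lambda^{-n}))\le A+|\log a_n|$$
is bounded.

\section{Proof of Theorem \ref{main}}
Put $y_n:=\sigma(\lambda^{-n})$ and $y:=(y_n)$. Let $X$ be the $\ell^\infty$-sum of the spaces $(E,\|\cdot\|_{y_n})$. For sequences $x,x'$ in $B$ write $\mathbf k(x,x'):=\sup_nk(x_n,x'_n)$, and define
$$D_R:=\{x:\mathbf k(x,y)<R\},\qquad D:=\bigcup_{R>0}D_R.$$
We view $D$ as a subset of $X$ through $x\mapsto x-y$. By \eqref{harnack} and \eqref{upper}, each $D_R$ is a bounded convex domain in $X$, and $\mathbf k$ is a complete distance on $D$ inducing the topology of $X$.

If $\mathbf k(x,x')<k_\D(0,r)$, we can choose holomorphic maps $g_n\colon\D\to B$ with $g_n(0)=x_n$ and $g_n(r)=x_n'$. For $x\in D$ they are the components of a holomorphic map $g\colon\D\to D$. We call it a {\sl product disc}. It satisfies $\mathbf k(g(a),x)\le k_\D(0,a)$.

Define a holomorphic map $F\colon D\to D$ by $F(x)_n:=f(x_{n+1})$. It fixes $y$ and maps each $D_R$ into itself. Let $Z$ be its fixed point set. By Proposition \ref{main2} and \eqref{converge}, $Z$ is exactly the set of backward orbits with bounded step converging to $\zeta$.

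\begin{lemma}\label{retract}
There is a holomorphic retraction $\rho\colon D\to Z$.
\end{lemma}
\begin{proof}
Fix a Banach limit $\LIM$. Since $E$ is reflexive, each bounded sequence $(v^j)$ in $E$ has a unique $\LIM v^j\in E$ such that $L(\LIM v^j)=\LIM L(v^j)$ for all $L\in E^*$. This point lies in the closed convex hull of the sequence, and $\LIM$ commutes with bounded operators on $E$. Acting componentwise, we get a shift-invariant bounded linear map $\LIM\colon\ell^\infty(X)\to X$. It commutes with $T:=dF_y$, because $(Tv)_n=df_{y_{n+1}}(v_{n+1})$. Put
$$\Phi(x):=\LIM_jF^j(x).$$
The map $\Phi$ is holomorphic and is the identity on $Z$. It maps each $D_R$ into itself, since the closed balls of $k$ are convex.

Write $O_m$ for $O(\|x-y\|_X^m)$ as $x\to y$. Let $G$ be an iterate of $\Phi$, and suppose that $F\circ G=G+Q+O_{m+1}$, with $Q$ a homogeneous polynomial in $x-y$ of degree $m\ge1$. By induction on $j$,
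$$F^j\circ G=G+Q_j+O_{m+1},\qquad Q_0=0,\quad Q_{j+1}=Q+TQ_j.$$
By the Cauchy estimates the polynomials $Q_j$ and the remainders are bounded uniformly in $j$. Applying $\LIM$, we obtain $\Phi\circ G=G+Q_\infty+O_{m+1}$, where $Q_\infty=Q+TQ_\infty$. Hence
$$F\circ\Phi\circ G=G+Q+TQ_\infty+O_{m+1}=\Phi\circ G+O_{m+1}.$$
Starting from $G=\mathrm{id}$, we conclude that $F\circ\Phi^m-\Phi^m$ and $\Phi^{m+1}-\Phi^m$ are $O_{m+1}$ for all $m\ge0$.

These differences are bounded on $D_{R+1}$ uniformly in $m$. Join $y$ to $x\in D_R$ by a product disc, and apply the Schwarz lemma on the part of the disc of hyperbolic radius $R+1$. It follows that both differences tend to $0$ at a geometric rate, uniformly on $D_R$. Hence $(\Phi^m)$ converges to a holomorphic map $\rho\colon D\to D$ with $F\circ\rho=\rho$ and $\rho|_Z=\mathrm{id}$.
\end{proof}

By a theorem of Cartan \cite{Ca}, the image of a holomorphic retraction of a domain in a Banach space is a complex submanifold, and the differential of the retraction at a point of the image is a projection onto the tangent space. Thus $Z$ is a closed connected submanifold of $D$. The components $x\mapsto x_n$ are holomorphic, so $k_Z\ge\mathbf k$. Composing product discs with $\rho$ gives the opposite inequality. Hence
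$$k_Z(x,x')=\lim_{n\to\infty}k(x_n,x_n'),$$
and $Z$ is complete hyperbolic. Define
$$\ell(x):=x_0,\qquad\tau(x):=(f(x_0),x_0,x_1,\dots),\qquad\iota(s):=(\sigma(\lambda^{-n}s))_n.$$
Since $y$ has bounded step, $\tau$ and its inverse $x\mapsto(x_1,x_2,\dots)$ are holomorphic self-maps of $Z$. So $(Z,\ell,\tau)$ is a pre-model associated with $\zeta$. Point (1) follows from \eqref{isometry}, and point (2) from the description of $Z$. Point (4) follows from $\ell\circ\iota=\sigma$, \eqref{asymptotic} and \eqref{converge}.

To prove (3), let $(\Lambda,h,\varphi)$ be associated with $\zeta$, and put $\eta(x):=(h(\varphi^{-n}(x)))_n$. This is a backward orbit with step at most $k_\Lambda(x,\varphi(x))$. For some $x$ it converges to $\zeta$, and so belongs to $Z$. Since $\mathbf k(\eta(x),\eta(x'))\le k_\Lambda(x,x')$, the map $\eta$ takes values in $Z$ and is locally bounded. Hence it is holomorphic, and it is clearly a morphism. Any morphism $\eta'$ has $n$-th component $\ell\circ\tau^{-n}\circ\eta'=h\circ\varphi^{-n}$, so $\eta'=\eta$.

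Assume now that $E$ is a Hilbert space. Choose automorphisms $A_n$ of $B$ with $A_n(y_n)=0$. The map $x\mapsto(A_n(x_n))$ is a biholomorphism from $D$ onto the unit ball of $\ell^\infty(E)$. We use it to identify the two domains, so that $y=0$. By the Schwarz lemma, $(dF_0v)_n=T_nv_{n+1}$ with $\|T_n\|\le1$, and $P:=d\rho_0$ is a projection of norm one onto $K:=T_0Z$. Every $v\in K$ satisfies $v_n=T_nv_{n+1}$, so $\|v\|=\lim_n\|v_n\|$. The norm of $K$ therefore obeys the parallelogram law, and $K$ is a Hilbert space.

Let $B_K$ be its unit ball. The map $P\circ\rho\colon B_K\to B_K$ fixes $0$ and has differential $\mathrm{id}$ there. By Cartan's uniqueness theorem \cite{FV} it is the identity. Moreover $\rho\colon B_K\to Z$ is a local biholomorphism at $0$. Hence $\rho\circ P$ is the identity near $0$ in $Z$, and thus on all of $Z$. So $Z$ is biholomorphic to $B_K$.

The kernels of the maps $K\to E$, $v\mapsto v_n$, decrease and have trivial intersection. Their orthogonal complements increase, have dimension at most $\dim E$, and have dense union. Hence $\dim K\le\dim E$, while $\dim K\ge1$ by (1). Complex geodesics of a Hilbert ball are affine slices, so we can pass to the Siegel domain in such a way that $\iota(s)=(s,0)$. The composition of $\tau$ with the inverse of $(s,w)\mapsto(\lambda s,\sqrt\lambda w)$ then fixes $\iota(\HH)$ pointwise. It is thus of the form $(s,w)\mapsto(s,Vw)$ with $V$ unitary. This completes the proof.

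\section{Proof of Proposition \ref{examples}}
Suppose first that $(B,k)$ is Gromov hyperbolic. The radii are geodesics. Hence there is $h>0$ such that $k(x',y')\le h$ whenever $x'\in[0,x]$, $y'\in[0,y]$ and
$$k(0,x')=k(0,y')\le\tfrac12\big(k(0,x)+k(0,y)-k(x,y)\big).$$
Fix $r\in(1-e^{-h},1)$ and put $A:=k_\D(0,r)$. Choose $S\ge2e^A$ large, and then $t_0\le1/S$ small, so that
$$\theta:=r^{-1}\big((1+t_0)(1-e^{-h})+e^A/S\big)<1.$$

Let $\|\xi\|=1$, $0<t\le t_0$, $M_\xi(v)\le t$ and $|a|=1$. Put
$$y:=\frac\xi{1+t},\qquad x:=\frac{\xi+rav}{1+t},\qquad y':=\frac\xi{1+St},\qquad x':=\|y'\|\frac x{\|x\|}.$$
By \eqref{upper} we have $k(x,y)\le A$. Moreover $k(0,y')\le k(0,y)-A$. Hence $k(x',y')\le h$. By \eqref{harnack}, the number $N:=\|\xi+rav\|$ satisfies $1-e^At\le N\le1+t$, and for $\|L\|\le1$
$$\Re L(x'-y')\le(1-e^{-h})(1-\Re Ly').$$
Multiplying by $N(1+St)$, we obtain
$$r\Re(aLv)\le N(1-e^{-h})(1+St-\Re L\xi)+|N-1|\le r\theta\,(1+St-\Re L\xi).$$
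Since $a$ and $L$ are arbitrary, $M_\xi(v/\theta)\le St$. Thus $M_\xi(v/\theta)\le SM_\xi(v)$ whenever $M_\xi(v)\le t_0$. If instead $M_\xi(v)>t_0$, then
$$M_\xi(v/\theta)\le\|v\|/\theta\le(1+M_\xi(v))/\theta\le\theta^{-1}(1+1/t_0)M_\xi(v).$$
Iterating a fixed number of times gives \eqref{doubling}.

For $L^p$, and for the next section, we use the following criterion.

\begin{lemma}\label{criterion}
Let $\Psi$ be a convex Lipschitz function on $10B$ with $\Psi(0)=0$ and $\{\Psi<1\}=B$. Given $x\in\partial B$ and $\|v\|\le2$, let $m(r)$ be the mean of $g(a):=\Psi(x+av)-1$ on the circle $|a|=r$. If $m(4)\le Cm(1)$ for all such $v$ and all $x\in\partial B$ near $\zeta$, with $C$ fixed, then $\zeta$ is a doubling point.
\end{lemma}
\begin{proof}
If $\|v\|\ge2$, then $M_x(2v)\le2\|v\|\le4(\|v\|-1)\le4M_x(v)$. Let $\|v\|\le2$. Since $g$ is convex and $g(0)=0$, there is $c\in\C$ with $g(a)\ge\Re(ca)$. The function $g(a)-\Re(ca)$ is non-negative and subharmonic, so it is at most $3m(4)$ for $|a|\le2$. Both $|c|$ and $m(1)$ are at most $\max_{|a|\le1}g$. Hence
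$$\max_{|a|\le2}g\le(2+3C)\max_{|a|\le1}g.$$
To conclude, notice that $\|z\|-1\le\Psi(z)-1\le C'(\|z\|-1)$ for $1\le\|z\|<10$.
\end{proof}

In $L^p(\mu)$ take $\Psi(z)=\|z\|^p$. The mean $m_0(r)$ of $|1+a|^p-1$ on $|a|=r$ is continuous and positive for $r>0$. It is asymptotic to $p^2r^2/4$ at $0$ and to $r^p$ at infinity. Hence $m_0(4r)\le C_pm_0(r)$. By homogeneity, for all $x,v\in\C$ the means of $|x+av|^p-|x|^p$ satisfy $m(4)\le C_pm(1)$. Integrating with respect to $\mu$ gives the same inequality for $\|x+av\|^p-\|x\|^p$, for all $x,v\in L^p(\mu)$. Lemma \ref{criterion} concludes the proof.

\section{Proof of Theorem \ref{sharp}}
In all three examples the first coordinate $a$ ranges over $\D$, and $a=1$ at $\zeta$. We use the variable $s=(1+a)/(1-a)\in\HH$.

\medskip\noindent{\sl Proof of (1).}
Let $E:=\C^3\times\{x\in\ell^1:\sum_ix_i=0\}$. Write $z=(a,w)\in\C\times\C^2$, let $|z|$ be its Euclidean norm, and put $P(w):=w_1w_2$. Let $\chi(z):=\vartheta(|a|)P(w)/a$, where $\vartheta$ is smooth, vanishes on $[0,1/4]$, and equals $1$ on $[1/2,\infty)$. With $(e_i)$ the standard basis of $\ell^1$, define
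$$\Psi(z,x):=|z|^2+\|x+\varepsilon\chi(z)e_1\|_1.$$
For small $\varepsilon>0$ the function $\Psi-|z|^2/2$ is convex on $\{|z|<10\}$, being a supremum of convex functions $|z|^2/2+\Re L(x+\varepsilon\chi(z)e_1)$. Also $\Psi$ is invariant under multiplication by unimodular scalars. Hence $B:=\{\Psi<1\}$ is the unit ball of an equivalent norm on $E$. Let $\zeta:=((1,0),0)$.

We apply Lemma \ref{criterion} at a point $(z,x)\in\partial B$ near $\zeta$, in a direction $(z^*,x^*)$ of norm at most $2$. If $|z^*|\ge1/10$, then $m(1)\ge|z^*|^2/2$ and $m(4)$ is bounded. If $|z^*|<1/10$, then $\chi$ is holomorphic on the relevant disc. Replacing it by its Taylor polynomial of degree one, we get
$$m(r)=(1+O(\varepsilon))\,r^2|z^*|^2+\tilde m(r),\qquad r\le4.$$
Here $\tilde m(r)$ is the mean of $\|y+cy^*\|_1-\|y\|_1$ on $|c|=r$, for suitable $y,y^*\in\ell^1$. We proved above that $0\le\tilde m(4)\le C_1\tilde m(1)$. So $\zeta$ is a doubling point for small $\varepsilon$.

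Let $z\mapsto z'=(a',w')$ be the self-map of $\B^3$ which, in the Siegel coordinates $s$ and $v=w/(1-a)$, is $(s,v)\mapsto(s/\lambda+1,v/\sqrt\lambda)$. Put $\mu:=\lambda^{-1}(1-a')^2/(1-a)^2$. Then $\mu\to\lambda$ as $a\to1$, and
$$1-|z'|^2=|\mu|(1-|z|^2)+|1-a'|^2,\qquad P(w')=\mu P(w).$$
Let $S$ be the right shift on $\ell^1$, and define $f(z,x):=(z',x')$, where
$$x':=\mu Sx+\varepsilon P(w')(e_2-e_1).$$
The coordinates of $x'$ have sum zero, and
\begin{equation}\label{shift}
x'+\varepsilon P(w')e_1=\mu S\big(x+\varepsilon P(w)e_1\big).
\end{equation}
On $\B^3$ we have $|w|^2\le2|1-a|$, and therefore $|\chi(z)-P(w)|\le C|1-a|^2$. By \eqref{shift},
$$\|x'+\varepsilon\chi(z')e_1\|_1\le|\mu|\,\|x+\varepsilon\chi(z)e_1\|_1+2C\varepsilon|1-a'|^2.$$
If $2C\varepsilon\le1$ it follows that $1-\Psi\circ f\ge|\mu|(1-\Psi)$, so $f$ maps $B$ into $B$. As $p\to\zeta$ we have $f(p)\to\zeta$ and $(1-\Psi(p))/\delta(p)\to2$. Thus the dilation is at least $\lambda$. Computing along the radius shows that it equals $\lambda$.

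If $(z,x)$ is the starting point of a backward orbit, then by \eqref{shift} the vector $x+\varepsilon P(w)e_1$ lies in $\bigcap_nS^n\ell^1=\{0\}$. Summing its coordinates gives $P(w)=0$. On the other hand, the Euclidean balls $B\cap\{x=0,\,w_i=0\}$, $i=1,2$, are invariant. In each of them $f$ restricts to a hyperbolic automorphism of the subdomain $\{\Re s-\frac\lambda{\lambda-1}>|v|^2\}$, which is therefore contained in $\mathcal S(\zeta)$. So $\mathcal S(\zeta)$ lies in $\{w_1w_2=0\}$ but in neither of the two hyperplanes. By the identity principle it is not the holomorphic image of a connected manifold.

\medskip\noindent{\sl Proof of (2).}
Let $\kappa$ be a smooth even function on $\R$, with $\kappa''>0$ outside $0$ and $\kappa(t)=e^{-1/t}$ for small $t>0$. Put
$$B:=\{(a,w)\in\C^2:|a|^2+\kappa(|w|)<1\},\qquad\zeta:=(1,0).$$
This is a smooth strictly convex ball. It is given by $|w|<r(x(s))$, where $r$ is the concave inverse of $\kappa|_{[0,\infty)}$ and $x(s):=1-|a|^2=4\Re s/|s+1|^2$. For large $|s|$ we have $r(x(s))=1/N(s)$, with $N(s):=-\log x(s)$. Let $l(s):=\log(s+3)$. For a large constant $R>0$ define
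\begin{gather*}
G(s):=\frac s\lambda\Big(1+\frac1{l(s)}\Big),\qquad b(s):=\frac s{s+R}\big(1-l(s)^{-3/2}\big),\\
\mu(s):=b(s)\frac{l(s)}{l(G(s))},\qquad f(s,w):=(G(s),\mu(s)w).
\end{gather*}
For $\operatorname{Im}s\ge0$ we have $0\le\arg l(s)\le\arg s$. By symmetry it follows that $|\arg G(s)|\le|\arg s|$ on $\HH$, so $G(\HH)\subset\HH$. To show that $f(B)\subset B$ we prove
\begin{equation}\label{selfmap}
|\mu(s)|\,r(x(s))\le r(x(G(s))),\qquad\forall s\in\HH.
\end{equation}

Let $\nu:=\log|s|\to\infty$. Then $\log|G(s)|=\nu-\log\lambda+O(1/\nu)$ and
$$N(s)=\nu-\log(4\cos\arg s)+O(1/|s|).$$
If $|\arg s|\ge\pi/4$, the factor $1+1/l(s)$ rotates $s$ towards the real axis by an angle at least $1/(2\nu^2)$. Hence in all cases $N(G(s))=\nu+O(\log\nu)$. Using $|\arg G(s)|\le|\arg s|$, we obtain
$$\frac{N(s)}{N(G(s))}\ge1+\frac{\log\lambda}\nu-O\Big(\frac{\log\nu}{\nu^2}\Big).$$
On the other hand,
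$$|\mu(s)|=\Big|\frac s{s+R}\Big|\Big(1+\frac{\log\lambda}\nu-\frac1{\nu^{3/2}}+O\Big(\frac1{\nu^2}\Big)\Big).$$
This proves \eqref{selfmap} for $|s|\ge R_0$, with $R_0$ independent of $R$. By the Schwarz lemma $x(G(s))\ge c\,x(s)$ for some $c\in(0,1)$, and so $r(x(G(s)))\ge c\,r(x(s))$. For $|s|\le R_0$ we have $|\mu(s)|=O(1/R)$. Thus \eqref{selfmap} holds everywhere if $R$ is large.

As $p=(s,w)\to\zeta$ we have $f(p)\to\zeta$ and $2\delta(p)\sim x-y$, where $x=x(s)$ and $y=\kappa(|w|)$. Put $\alpha:=1/|\mu(s)|=1-(\log\lambda+o(1))/\nu$. Then $\kappa(|\mu w|)=y^\alpha$, and \eqref{selfmap} says that $x(G(s))\ge x^\alpha$. By concavity,
$$x(G(s))-y^\alpha\ge\alpha x^{\alpha-1}(x-y)\ge(\lambda-o(1))(x-y).$$
Along the radius $x(G(s))/x(s)\to\lambda$. Hence $\zeta$ is repelling with dilation $\lambda$.

Theorem \ref{main1} for $E=\C$ gives a holomorphic map $\sigma\colon\HH\to\HH$ with $G(\sigma(u))=\sigma(\lambda u)$. By \eqref{asymptotic}, the points $s_n(u):=\sigma(\lambda^{-n}u)$ tend to $\infty$ non-tangentially. Moreover $\log|s_n(u)|\sim n\log\lambda$, locally uniformly in $u$. Hence
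$$W(u):=\frac1{l(\sigma(u))}\prod_{n\ge1}b(s_n(u))$$
is holomorphic on $\HH$, and $\mu(\sigma(u))W(u)=W(\lambda u)$. The ratios
$$\varrho_n(u):=\frac{|W(\lambda^{-n}u)|}{r(x(s_n(u)))}$$
tend to $1$. They are non-decreasing in $n$ by \eqref{selfmap}, so they are at most $1$. Thus the non-constant map $h_1:=(\sigma,W)$ takes values in $\overline B$, and by strict convexity in $B$. With $h_0:=(\sigma,0)$ we obtain two pre-models $(\HH,h_i,u\mapsto\lambda u)$ associated with $\zeta$.

The backward orbits $q_n:=h_0(\lambda^{-n})$ and $p_n:=h_1(\lambda^{-n})$ have step at most $\log\lambda$. The point $q_n+(p_n-q_n)/\varrho_n(1)$ lies on $\partial B$, and we let $L$ be a norming functional at this point. Then $1-Lp_n=(1-\varrho_n(1))(1-Lq_n)$. By \eqref{harnack},
$$k(p_n,q_n)\ge-\log(1-\varrho_n(1))\longrightarrow\infty.$$
If both pre-models had morphisms $\eta_0,\eta_1$ to one pre-model with base $Z$, we would instead have $k(p_n,q_n)\le k_Z(\eta_0(1),\eta_1(1))$ for all $n$.

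\medskip\noindent{\sl Proof of (3).}
Identify $\D^2$ with $\HH^2$, so that $\zeta=(1,0)$ corresponds to $(\infty,1)$. With $l$ as above, let $f(s,u):=(s/\lambda,\,u+1/l(s))$. Then $f(p)\to\zeta$ as $p\to\zeta$. Near $\zeta$ the function $\delta$ depends only on the first coordinate, so the dilation is $\lambda$. A backward orbit $(s_n,u_n)$ would satisfy
$$\Re u_n=\Re u_0-\sum_{j=1}^n\Re\frac1{l(\lambda^js_0)}\longrightarrow-\infty,$$
which is impossible.

\end{document}
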